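\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}
\newcommand{\zz}{\mathbf z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Refinement monoids and non-abelian determinants]{Refinement monoids and non-abelian determinants over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable simple conical refinement monoid $M$ that dictates the non-stable $K_1$ of any von Neumann regular ring realizing it. If $\V(R)\cong M$, then every group $\GL_m(R)$ maps onto a free group of infinite rank, by a homomorphism that kills $E_m(R)$ and $\GL_{m-1}(R)$. Moreover, $K_1(R)$ maps onto a free abelian group of infinite rank. So the Realization Problem has a negative answer among regular rings with any form of $K_1$-stability, and among those with small $K_1$. The unrestricted problem is not decided here.
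\end{abstract}

\maketitle

\section*{Introduction.}

For a von Neumann regular ring $R$, the monoid $\V(R)$ of isomorphism classes of finitely generated projective modules is conical and has refinement. Goodearl \cite{G95} asked which monoids occur in this way. Wehrung \cite{W98a} found counterexamples of cardinality $\aleph_2$, and the Realization Problem now asks whether every \emph{countable} conical refinement monoid occurs; see the survey \cite{A09}.

Ara, Bosa and Pardo represented the finitely generated conical refinement monoids by adaptable separated graphs \cite{ABP1}, and then realized them over every field \cite{ABP2}. With Cantier and Vilalta they have extended this to countable super adaptable monoids \cite{ABCPV}. In the other direction, some countable monoids cannot be realized by regular algebras over an uncountable field \cite{A09,AG17}. The obstructions in these works depend on the size of the monoid or of the field.

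Here we obtain an obstruction that involves neither, and that applies to a simple monoid. Let $\FF$ be the free group on $x_1,x_2,\dots$, and let $\FF^{\rm ab}$ be its abelianization. Our main result (Theorem \ref{thm:main}) reads as follows.

\begin{theorem*}
There is a countable simple conical refinement monoid $M$, with a faithful state, such that every regular ring $R$ with $\V(R)\cong M$ has the following two properties.
\begin{enumerate}
\item For each $m\ge1$ there is a surjective homomorphism $\GL_m(R)\to\FF$ whose kernel contains $E_m(R)$ and $\GL_{m-1}(R)$.
\item There is a surjective homomorphism $K_1(R)\to\FF^{\rm ab}$.
\end{enumerate}
\end{theorem*}

Two consequences are recorded in Corollary \ref{cor:main}. First, $\V$ and $K_1$ cannot be prescribed independently, even for simple regular rings. Second, a positive answer to the Realization Problem for simple monoids would give a simple regular ring in which both injective and surjective $K_1$-stability fail in every degree, and whose unit group has every countable group as a quotient. This is far from the behaviour of unit-regular rings \cite{MM} and of separative exchange rings \cite{AGOR}, where $K_1$ is already generated by units.

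The theorem falls short of a solution of the Realization Problem. We do not know whether a regular ring with properties (1) and (2) exists. If none does, then $M$ is a counterexample.

The proof has two parts. A presentation of a monoid defines a rewriting graph on the free commutative monoid, as in \cite[Section 2]{ABP1}. Instead of its components alone, we use its paths up to homotopy. This is a commutative version of the Squier complex behind diagram groups \cite{GS}. The free adjunction of a refinement is a standard way of enlarging a monoid \cite{Ket,W98b,AE}, and we show that it admits a retraction on paths. This lets us build $M$ together with group-valued invariants of its refinement matrices. We then apply these invariants to the relative position of two flags in a projective module, and obtain an analogue of Dieudonn\'e's determinant \cite{D}.

Section 1 contains the background on regular rings, presentations and cocycles. Section 2 has two subsections, one for the construction of $M$ and one for the determinant.

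\section{Preliminaries}

\subsection{Commutative monoids and regular rings}
Monoids are commutative, and $a\le b$ means that $a+c=b$ for some $c$. A monoid is \emph{conical} if $a+b=0$ forces $a=b=0$. It is a \emph{refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there is a $2\times2$ matrix with row sums $a_i$ and column sums $b_j$. A nonzero conical monoid is \emph{simple} if for all $a\neq0$ and all $b$ there is $n$ with $b\le na$. By a \emph{faithful state} we mean a homomorphism to $[0,\infty)$ that vanishes only at $0$.

Rings are unital and modules are right modules. We write $E_m(R)$ for the group generated by the elementary matrices, and we embed $\GL_{m-1}(R)$ in $\GL_m(R)$ by $g\mapsto g\oplus1$. The groups $E_1(R)$ and $\GL_0(R)$ are trivial.

Let $R$ be regular and let $P$ be a finitely generated projective module. The finitely generated submodules of $P$ are direct summands, and they are closed under finite sums and intersections \cite[Theorems 1.11 and 2.3]{G91}. A \emph{flag} in $P$ is a chain $A=(0=A_0\subseteq\dots\subseteq A_p=P)$ of such submodules. For two flags $A$ and $B$ put
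\begin{equation}\label{eq:c}
c_{ij}(A,B)=\big[(A_i\cap B_j)\big/(A_{i-1}\cap B_j+A_i\cap B_{j-1})\big]\in\V(R).
\end{equation}
The next lemma is a form of the Schreier refinement theorem.

\begin{lemma}\label{lem:flags}
There is a decomposition $P=\bigoplus_{i,j}P_{ij}$ such that
$$A_i\cap B_j=\bigoplus_{i'\le i,\ j'\le j}P_{i'j'}\qquad\text{for all }i,j.$$
For any such decomposition, $[P_{ij}]=c_{ij}(A,B)$. Hence the matrix $c(A,B)$ has row sums $[A_i/A_{i-1}]$ and column sums $[B_j/B_{j-1}]$. Deleting an interior term $B_j$ from $B$ replaces columns $j$ and $j+1$ by their sum.
\end{lemma}

\begin{proof}
Let $P_{ij}$ be a complement of $A_{i-1}\cap B_j+A_i\cap B_{j-1}$ in $A_i\cap B_j$. By induction, $A_i\cap B_j$ is the sum of the $P_{i'j'}$ with $i'\le i$ and $j'\le j$. Suppose that $\sum y_{ij}=0$, where $y_{ij}\in P_{ij}$ are not all zero, and take the lexicographically largest $(i,j)$ with $y_{ij}\ne0$. By the modular law,
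$$y_{ij}\in(A_{i-1}+A_i\cap B_{j-1})\cap B_j=A_{i-1}\cap B_j+A_i\cap B_{j-1},$$
a contradiction. So the sum is direct. The other assertions can be read off from the decomposition.
\end{proof}

\subsection{Presentations and their paths}
A \emph{presentation} $\cP$ consists of a set $X$ of generators, a weight $\tau\colon X\to(0,\infty)$, and a family of relations $r\colon u_r\to v_r$. Here $u_r$ and $v_r$ are nonzero \emph{words}, that is, nonzero elements of the free commutative monoid on $X$, and we require $\tau(u_r)=\tau(v_r)$. We allow $u_r=v_r$, and different relations may have the same two sides.

The graph $\Gamma(\cP)$ has the words as vertices. For every relation $r$ and every word $w$ it has an edge $r+w$ from $u_r+w$ to $v_r+w$. Paths may traverse edges in either direction, and are composed from left to right. We write $u\sim v$ if $u$ and $v$ lie in the same component. The components form the monoid $M(\cP)$ presented by $\cP$, and $[u]$ denotes the class of $u$. The weight induces a faithful state, so $M(\cP)$ is conical.

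Adding a word $w$ to every edge of a path $\alpha$ gives a path $\alpha+w$, called a \emph{translate} of $\alpha$. \emph{Homotopy} of paths, written $\simeq$, is generated by the cancellation of an edge against its inverse and by the \emph{squares}
\begin{equation}\label{eq:square}
(r+u_s+w)(s+v_r+w)\simeq(s+u_r+w)(r+v_s+w),
\end{equation}
for all relations $r,s$ and all words $w$. Translation preserves homotopy.

For paths $\alpha\colon u\to u'$ and $\beta\colon v\to v'$, put $\alpha\oplus\beta=(\alpha+v)(\beta+u')$. Induction on the lengths of the paths, starting from \eqref{eq:square}, gives $\alpha\oplus\beta\simeq\beta\oplus\alpha$. It follows that $\oplus$ is associative and commutative on homotopy classes, and that
$$(\alpha\alpha')\oplus(\beta\beta')\simeq(\alpha\oplus\beta)(\alpha'\oplus\beta').$$
We use these rules freely.

\subsection{Cocycles}
Let $G$ be a group and let $e$ be a word. A \emph{cocycle at $e$} assigns an element $\varphi(\alpha)\in G$ to each path $\alpha$ in the component of $e$. It must be multiplicative and constant on homotopy classes. Equivalently, it is a labelling of the edges of that component for which all squares commute.

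\begin{definition}
A \emph{frame} is a tuple $\zz=(z_1,\dots,z_k)$ of nonzero words with $k\ge3$. Put $e=\sum_iz_i$ and $z_I=\sum_{i\in I}z_i$ for $I\subseteq\{1,\dots,k\}$. A cocycle $\varphi$ at $e$ \emph{vanishes on $I$} if $\varphi(\lambda+z_{I^c})=1$ for every closed path $\lambda$ at $z_I$. It is \emph{local} for $\zz$ if it vanishes on every $I$ with $|I|\le2$.
\end{definition}

\begin{lemma}\label{lem:choice}
Suppose that $\varphi$ vanishes on $I$. Let $u,v,w$ be words with $u+w\sim z_I$ and $v\sim w+z_{I^c}$. Let $\alpha,\alpha'$ be paths starting at $u$ and having the same endpoint, and let $\beta$ be a path starting at $v$. Then $\varphi(\alpha\oplus\beta)=\varphi(\alpha'\oplus\beta)$.
\end{lemma}

\begin{proof}
Put $\lambda=\alpha\alpha'^{-1}$. Since $\alpha\oplus\beta\simeq(\lambda+v)(\alpha'\oplus\beta)$, it suffices to show that $\varphi(\lambda+v)=1$. Choose paths $\xi\colon v\to w+z_{I^c}$ and $\eta\colon z_I\to u+w$. The homotopy $\lambda\oplus\xi\simeq\xi\oplus\lambda$ shows that $\varphi(\lambda+v)$ is conjugate to $\varphi(\lambda+w+z_{I^c})$. This in turn is conjugate to $\varphi\big(\eta(\lambda+w)\eta^{-1}+z_{I^c}\big)=1$.
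\end{proof}

A \emph{$\zz$-matrix} is a $k\times k$ matrix $c=(c_{ij})$ over $M(\cP)$ with row sums $[z_i]$ and column sums $[z_j]$. Given such a matrix, choose words $\hat c_{ij}$ representing its entries, and paths
$$\mu_i\colon z_i\to\sum_j\hat c_{ij},\qquad\nu_j\colon z_j\to\sum_i\hat c_{ij}.$$
If $\varphi$ is local for $\zz$, we define the \emph{value} of $c$ by
\begin{equation}\label{eq:value}
\delta_\varphi(c)=\varphi\Big(\big(\textstyle\bigoplus_i\mu_i\big)\big(\bigoplus_j\nu_j\big)^{-1}\Big).
\end{equation}
By Lemma \ref{lem:choice}, applied with $|I|=1$, the value does not depend on the paths. It does not depend on the words either. Indeed, given paths $\theta_{ij}$ from the $\hat c_{ij}$ to other representatives, we may replace $\mu_i$ by $\mu_i(\bigoplus_j\theta_{ij})$ and $\nu_j$ by $\nu_j(\bigoplus_i\theta_{ij})$. The two copies of $\bigoplus_{i,j}\theta_{ij}$ then cancel in \eqref{eq:value}.

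\section{Cocycles and their associated determinants.}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
There is a countable simple conical refinement monoid $M$, with a faithful state, such that every regular ring $R$ with $\V(R)\cong M$ has the following two properties.
\begin{enumerate}
\item For each $m\ge1$ there is a surjective homomorphism $\GL_m(R)\to\FF$ whose kernel contains $E_m(R)$ and $\GL_{m-1}(R)$.
\item There is a surjective homomorphism $K_1(R)\to\FF^{\rm ab}$.
\end{enumerate}
\end{theorem}

We first construct $M$ with a large supply of cocycles (Proposition \ref{prop:monoid}). We then turn each local cocycle into a determinant (Proposition \ref{prop:det}).

\subsection{A refinement monoid with many cocycles}

Let $\cP'$ be obtained from $\cP$ by adding generators and relations. Consider the components of $\Gamma(\cP')$ that meet $\Gamma(\cP)$. A \emph{retraction} is a map $\vartheta$ from the vertices and paths of these components to the vertices and paths of $\Gamma(\cP)$ such that:
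\begin{itemize}
\item $\vartheta$ respects endpoints, composition and homotopy;
\item $\vartheta$ is the identity on $\Gamma(\cP)$;
\item $\vartheta$ commutes with translation by words of $\cP$.
\end{itemize}
If $\varphi$ is a cocycle of $\cP$ at the sum of a frame, then $\varphi\circ\vartheta$ is a cocycle of $\cP'$ extending $\varphi$. It vanishes on every $I$ on which $\varphi$ does, because $\vartheta(\lambda+z_{I^c})=\vartheta(\lambda)+z_{I^c}$.

\begin{lemma}\label{lem:refine}
Let $a_1,\dots,a_p,b_1,\dots,b_q$ be nonzero words of $\cP$, and let $\gamma\colon\sum_ia_i\to\sum_jb_j$ be a path. Form $\cP'$ by adding generators $c_{ij}$ of weight $\tau(a_i)\tau(b_j)/\tau(\sum_ia_i)$ and relations
$$\rho_i\colon a_i\to\sum_jc_{ij},\qquad\sigma_j\colon b_j\to\sum_ic_{ij}.$$
Then there is a retraction $\vartheta$ with $\vartheta\big((\bigoplus_i\rho_i)(\bigoplus_j\sigma_j)^{-1}\big)=\gamma$.
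\end{lemma}

\begin{proof}
Write a word of $\cP'$ as $w+C$, where $w$ is a word of $\cP$ and $C$ is the matrix of multiplicities of the $c_{ij}$. An edge either fixes $C$, or adds $1$ along a row, or adds $1$ along a column. So, on the components that meet $\Gamma(\cP)$, we have $C_{ij}=s_i+t_j$ for some integers $s_i,t_j$. These are unique once we require $\min_jt_j=0$, and then all $s_i\ge0$. Define
$$\vartheta(w+C)=w+\sum_is_ia_i+\sum_jt_jb_j.$$

We now define $\vartheta$ on edges. An edge belonging to a relation $r$ of $\cP$ goes to the translate of $r$ that joins the images of its endpoints. The two endpoints of a $\rho_i$-edge have the same image, and we send this edge to the trivial path.

Consider a $\sigma_j$-edge starting at $w+b_j+C$, and let $t'$ be obtained from $t$ by adding $1$ to $t_j$. If $\min t'=0$, the two endpoints have the same image, and we send the edge to the trivial path. Otherwise $\min t'=1$, and the normalized pair at the endpoint is $(s+1,t'-1)$. The images of the endpoints are then $y+\sum_lb_l$ and $y+\sum_ia_i$, where
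$$y=w+\sum_is_ia_i+\sum_l(t'_l-1)b_l.$$
In this case we send the edge to $\gamma^{-1}+y$.

It remains to check the squares \eqref{eq:square}. There are three cases.
\begin{itemize}
\item Both relations belong to $\cP$. Then the square goes to a square.
\item One relation $r$ belongs to $\cP$ and the other is new. Whether the new edges go to trivial paths depends only on $C$, which $r$ does not change. If they do, the two sides of the square have the same image. If not, the two images are translates by one and the same word of $r\oplus\gamma^{-1}$ and $\gamma^{-1}\oplus r$, which are homotopic.
\item Both relations are new. Each side of the square goes to a product of translates of $\gamma^{-1}$. The number of factors is the minimum entry of the vector obtained from $t$ by making all the column increments involved, so it is the same on both sides. A translate of $\gamma^{-1}$ is determined by its initial vertex. Hence the two products are equal.
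\end{itemize}
So $\vartheta$ respects homotopy. By construction it fixes $\Gamma(\cP)$ and commutes with translation by words of $\cP$. Finally, $\vartheta(\bigoplus_i\rho_i)$ is trivial. In $\bigoplus_j\sigma_j$ only the last edge has a nontrivial image, and this image is $\gamma^{-1}$.
\end{proof}

Any function $\ell$ from the relations to an abelian group extends additively to paths, by $\ell(r+w)=\ell(r)$. The extension is invariant under homotopy and translation. In particular, it is a cocycle at every word.

\begin{proposition}\label{prop:monoid}
There is a countable presentation $\cP$ such that $M=M(\cP)$ is a simple conical refinement monoid in which every nonzero element is a sum of two nonzero elements, and such that the following hold.
\begin{enumerate}
\item[(a)] For every frame $\zz=(z_1,\dots,z_k)$ there is an $\FF$-valued cocycle $\varphi_\zz$ at $\sum_iz_i$ that vanishes on every proper subset of $\{1,\dots,k\}$. Each $x_n$ is the value of some $\zz$-matrix.
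\item[(b)] There are a generator $z$ and a function $\ell$ from the relations to $\FF^{\rm ab}$ such that $\ell(\lambda)=0$ for every closed path $\lambda$ at $2z$. The image $\bar x_n$ of each $x_n$ is the value under $\ell$ of some $(z,z,z)$-matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
We build an increasing sequence of presentations. Each stage has finitely many generators, and carries a finite list of frames $\zz$ with cocycles $\varphi_\zz$ vanishing on all proper subsets. It also carries a function $\ell$ that is zero on closed paths at $2z$. Each stage extends the cocycles and the function $\ell$ of the previous one.

The first stage has one generator $z$, of weight $1$, and relations $\omega_n\colon3z\to3z$ with $\ell(\omega_n)=\bar x_n$ for $n\ge1$. Its list of frames is empty, and there are no edges at $2z$. We pass from one stage to the next by one of three steps.

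\smallskip
\noindent\emph{Step R: refining a path.} Apply Lemma \ref{lem:refine} to a path $\gamma$, and replace each $\varphi_\zz$ by $\varphi_\zz\circ\vartheta$. Put $\ell(\sigma_1)=-\ell(\gamma)$, and let $\ell$ be zero on the other new relations.

Let $\lambda$ be a closed path at $2z$. Let $n_j$ be the signed number of its $\sigma_j$-edges, and let $n$ be the signed number of its new edges that $\vartheta$ sends to translates of $\gamma^{-1}$. Along $\lambda$ the normalized coordinate $t_j$ changes by $n_j-n$. As $\lambda$ is closed, $n_1=n$. Therefore $\ell(\lambda)=\ell(\vartheta(\lambda))=0$.

\smallskip
\noindent\emph{Step L: adding loops for a new frame $\zz$ with sum $e$.} Add relations $\lambda_{\zz,n}\colon e\to e$ for $n\ge1$, and let $\ell$ be zero on them. Deleting the new edges from a path is a retraction that preserves $\ell$. We use it to extend the listed cocycles.

To define $\varphi_\zz$, label the untranslated edge $\lambda_{\zz,n}$ by $x_n$, and label all other edges of the component of $e$ by $1$. Every vertex of this component has weight $\tau(e)$, so no square in it involves a relation $\lambda_{\zz,n}$. Thus $\varphi_\zz$ is a cocycle. A path translated by a nonzero word contains no untranslated edge, so $\varphi_\zz$ vanishes on every proper subset. Add $\zz$ to the list.

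\smallskip
\noindent\emph{Step S: comparing two generators $x$ and $y$.} Choose $n$ such that $n\tau(x)$ exceeds $3$, $\tau(y)$, and the weight of the sum of every listed frame. Add a generator $d$ of weight $n\tau(x)-\tau(y)$ and a relation $nx\to y+d$, on which $\ell$ is zero. The new edges have endpoints of weight at least $n\tau(x)$. So the components of $2z$, and of the words $z_I$ for the listed frames, do not change, and neither do their squares. All the required properties persist.

\smallskip
Each stage has only countably many words, frames and paths. We can therefore arrange the sequence so that each of the following is eventually done:
\begin{itemize}
\item Step L, for every frame;
\item Step S, for every ordered pair of generators;
\item Step R, for every path $a_1+a_2\to b_1+b_2$ with nonzero words $a_i,b_j$;
\item Step R, for every $\lambda_{\zz,n}$, with $a_i=b_i=z_i$ for $1\le i\le k$;
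\item Step R, for every $\omega_n$, with $a_i=b_i=z$ for $1\le i\le3$.
\end{itemize}

Let $\cP$ be the union of the sequence. Every path and every homotopy of $\cP$ occurs at a finite stage. Hence the $\varphi_\zz$ and $\ell$ pass to $\cP$ with their vanishing properties.

The monoid $M$ is conical, since $\cP$ has a weight, and it is simple by Step S. It has refinement by Step R, because an equation with a zero term is trivially refined. Step R applied to the trivial path at $a+a$ writes a nonzero $[a]$ as $[c_{11}]+[c_{12}]$, with both terms nonzero.

Finally, let $c$ be the $\zz$-matrix created by refining $\lambda_{\zz,n}$. Take $\mu_i=\rho_i$ and $\nu_j=\sigma_j$ in \eqref{eq:value}. Lemma \ref{lem:refine} gives $\delta_{\varphi_\zz}(c)=\varphi_\zz(\lambda_{\zz,n})=x_n$. In the same way, the matrix created by refining $\omega_n$ has value $-\ell(\sigma_1)=\bar x_n$ under $\ell$.
\end{proof}

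\subsection{Determinants over regular rings}

Let $\cP$ be a presentation, and let $R$ be a regular ring with a fixed identification $\V(R)=M(\cP)$. Let $\zz=(z_1,\dots,z_k)$ be a frame with sum $e$, and let $\varphi$ be a $G$-valued cocycle at $e$ that is local for $\zz$. Fix a finitely generated projective module $P$ with $[P]=[e]$.

A \emph{$\zz$-flag} is a flag $A$ in $P$ with $[A_i/A_{i-1}]=[z_i]$ for $1\le i\le k$. If $A$ and $B$ are $\zz$-flags, then $c(A,B)$ is a $\zz$-matrix by Lemma \ref{lem:flags}. We put
$$\Delta(A,B)=\delta_\varphi(c(A,B))\in G.$$
Three flags need not be split by a common decomposition of $P$. Nevertheless, the following identity holds.

\begin{lemma}\label{lem:three}
For any $\zz$-flags $A,B,C$ we have $\Delta(A,C)=\Delta(A,B)\,\Delta(B,C)$.
\end{lemma}

\begin{proof}
Let $S=\{1,\dots,k\}^2$. Apply Lemma \ref{lem:flags} to $B$ and $C$, obtaining $P=\bigoplus_{s\in S}P_s$. Fix words $b_s$ representing the classes $[P_s]$.

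A total order $\prec$ on $S$ gives a flag $D^\prec$, formed by the partial sums of the $P_s$. The matrix $c(A,D^\prec)$ has columns indexed by $S$. Its row sums are the $[z_i]$ and its column sums are the $[b_s]$. Represent its entries by words $t_{is}$, and choose paths
$$\mu_i\colon z_i\to\sum_st_{is},\qquad\kappa_s\colon b_s\to\sum_it_{is}.$$
These give a path
$$\pi^\prec=\Big(\bigoplus_i\mu_i\Big)\Big(\bigoplus_s\kappa_s\Big)^{-1}\colon\ e\longrightarrow\sum_sb_s.$$
We claim that $\varphi(\pi^\prec)$ depends neither on the choices nor on $\prec$.

We first make an observation. Let $T\subseteq S$ have at most two elements, and replace the summand $\bigoplus_{s\in T}\kappa_s$ by any path with the same endpoints. Then $\varphi(\pi^\prec)$ does not change. To see this, let $I$ be the set of first coordinates of elements of $T$, so that $|I|\le2$. Put
$$u=\sum_{s\in T}b_s,\qquad v=\sum_{s\notin T}b_s,\qquad w=\sum_{(j,l)\notin T,\ j\in I}b_{jl}.$$
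Since $\sum_lb_{jl}\sim z_j$ for each $j$, we have $u+w\sim z_I$ and $v\sim w+z_{I^c}$. So Lemma \ref{lem:choice} applies and proves the observation.

In particular, the choice of the $\kappa_s$ is irrelevant. The choice of the $\mu_i$ is irrelevant by Lemma \ref{lem:choice}. A change of the words $t_{is}$ can be absorbed in both families of paths, as for \eqref{eq:value}.

Now let $\prec'$ be obtained from $\prec$ by interchanging two consecutive elements $s$ and $s'$. Use primes for the data attached to $\prec'$. The flags $D^\prec$ and $D^{\prec'}$ differ in at most one term. By \eqref{eq:c}, the columns other than $s$ and $s'$ are the same in the two matrices, and we use the same words and the same paths $\kappa$ for them. By the last assertion of Lemma \ref{lem:flags}, there are paths
$$\theta_i\colon t_{is}+t_{is'}\longrightarrow t'_{is}+t'_{is'}\qquad(1\le i\le k).$$
Take for $\mu'_i$ the path $\mu_i$ followed by the appropriate translate of $\theta_i$. Then $\pi^{\prec'}$ is homotopic to the path obtained from $\pi^\prec$ by replacing the summand $\kappa_s\oplus\kappa_{s'}$ with
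$$(\kappa'_s\oplus\kappa'_{s'})\Big(\bigoplus_i\theta_i\Big)^{-1}.$$
By the observation, $\varphi(\pi^{\prec'})=\varphi(\pi^\prec)$. Any two total orders on $S$ are connected by such interchanges, so the claim follows. Denote the common value by $h$.

Choose paths $\beta_j\colon z_j\to\sum_lb_{jl}$ and $\gamma_l\colon z_l\to\sum_jb_{jl}$. Put $\beta=\bigoplus_j\beta_j$ and $\gamma=\bigoplus_l\gamma_l$. By definition,
$$\Delta(B,C)=\varphi(\beta)\varphi(\gamma)^{-1}.$$
Order $S$ lexicographically, with the first coordinate dominant. Then $D^\prec$ refines $B$, so $c_{ij}(A,B)$ is represented by the word $\sum_lt_{i,(j,l)}$. We compute $\Delta(A,B)$ from \eqref{eq:value} with these words, the paths $\mu_i$, and the paths $\nu_j=\beta_j(\bigoplus_l\kappa_{(j,l)})$. This gives
$$\Delta(A,B)=h\,\varphi(\beta)^{-1}.$$
If instead the second coordinate is dominant, then $D^\prec$ refines $C$, and the same computation gives $\Delta(A,C)=h\,\varphi(\gamma)^{-1}$. The three formulas prove the lemma.
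\end{proof}

\begin{proposition}\label{prop:det}
Let $P=P_1\oplus\dots\oplus P_k$ with $[P_i]=[z_i]$, and let $A$ be the flag of partial sums. Then
$${\det}_\varphi\colon\Aut(P)\to G,\qquad g\mapsto\Delta(A,gA),$$
is a group homomorphism with the following properties.
\begin{enumerate}
\item Its image is the set of values of the $\zz$-matrices.
\item If $\varphi$ vanishes on $I$, then $\det_\varphi$ is trivial on $\Aut(\bigoplus_{i\in I}P_i)$, acting as the identity on the other summands.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:c}, we have $c(gA,ghA)=c(A,hA)$ for all $g,h\in\Aut(P)$. Lemma \ref{lem:three} then gives
$${\det}_\varphi(gh)=\Delta(A,gA)\,\Delta(gA,ghA)={\det}_\varphi(g)\,{\det}_\varphi(h).$$

(1) Let $c$ be a $\zz$-matrix. Its row sums allow us to write $P_i=\bigoplus_jP_{ij}$ with $[P_{ij}]=c_{ij}$. Its column sums give isomorphisms $P_j\to\bigoplus_iP_{ij}$. Together these form an automorphism $g$ of $P$, and $c(A,gA)=c$ by Lemma \ref{lem:flags}.

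(2) For such an automorphism $g$, both $A$ and $gA$ are compatible with the decomposition of $P$ into $\bigoplus_{i\in I}P_i$ and $\bigoplus_{i\notin I}P_i$. The two flags agree on the second summand. So $c(A,gA)$ is block diagonal, with one block indexed by $I$ and with diagonal entries $[z_i]$ for $i\notin I$. Choosing trivial paths $\mu_i$ and $\nu_i$ for $i\notin I$, we may take the path in \eqref{eq:value} to be $\lambda+z_{I^c}$, where $\lambda$ is a closed path at $z_I$. Its image under $\varphi$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M$ from Proposition \ref{prop:monoid}. Let $R$ be a regular ring, and identify $\V(R)$ with $M$.

(1) Every nonzero element of $M$ is a sum of two nonzero elements. So $R_R$ is a direct sum of three nonzero modules. This decomposes $P=R^m$ into $k=3m$ nonzero summands $P_i$. Choose a frame $\zz$ representing their classes. The cocycle $\varphi_\zz$ vanishes on all proper subsets, so it is local. By Propositions \ref{prop:monoid}(a) and \ref{prop:det}(1), the homomorphism
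$${\det}_{\varphi_\zz}\colon\GL_m(R)=\Aut(P)\to\FF$$
is surjective.

The subgroup $\GL_{m-1}(R)$ acts on a proper subset of the summands, so it lies in the kernel by Proposition \ref{prop:det}(2). Every elementary matrix is a product of automorphisms $1+f$, where $f$ is a map from one $P_i$ to a different $P_j$. Each of these acts on only two summands. So $E_m(R)$ lies in the kernel as well.

(2) Let $z$ and $\ell$ be as in Proposition \ref{prop:monoid}(b), and let $Q$ be a finitely generated projective module with $[Q]=[z]$. Since $M$ is simple, $Q$ is a progenerator. By Morita invariance, $K_1(R)$ is the abelianization of $\varinjlim_m\Aut(Q^m)$.

For each $m\ge3$, the cocycle $\ell$ at $mz$ is local for the frame $(z,\dots,z)$. Indeed, $\ell$ is invariant under translation and is zero on closed paths at $2z$, hence also on closed paths at $z$. Proposition \ref{prop:det} gives homomorphisms $\Aut(Q^m)\to\FF^{\rm ab}$.

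Replacing $g$ by $g\oplus1$ adds a diagonal entry $[z]$ to $c(A,gA)$. This translates the path in \eqref{eq:value} by $z$, and so does not change its image under $\ell$. The homomorphisms are therefore compatible, and they induce a homomorphism $K_1(R)\to\FF^{\rm ab}$. By Propositions \ref{prop:monoid}(b) and \ref{prop:det}(1), the one for $m=3$ is already surjective.
\end{proof}

\begin{corollary}\label{cor:main}
The monoid $M$ is not realized by any regular ring $R$ satisfying one of the following conditions.
\begin{enumerate}
\item $K_1(R)$ has finite torsion-free rank.
\item For some $m\ge1$, the kernel of $\GL_m(R)\to K_1(R)$ is contained in $E_m(R)$.
\item For some $m\ge1$, the group $\GL_m(R)$ is generated by $E_m(R)$ and $\GL_{m-1}(R)$.
\item Some countable group is not a quotient of the unit group of $R$.
\end{enumerate}
Consequently, either the Realization Problem has a negative answer for countable simple monoids, or there is a simple, stably finite regular ring satisfying none of these conditions.
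\end{corollary}

\begin{proof}
Theorem \ref{thm:main}(2) excludes (1). Theorem \ref{thm:main}(1) excludes (3), and its case $m=1$ excludes (4). A commutator in $\GL_m(R)$ with nontrivial image in $\FF$ is trivial in $K_1(R)$ but does not lie in $E_m(R)$, which excludes (2). Finally, a regular ring $R$ with $\V(R)\cong M$ is simple because $M$ is simple, and it is stably finite because $M$ has a faithful state.
\end{proof}

\end{document}
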